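\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerhighlight}{}
\newenvironment{highlight}[1]
  {\renewcommand\theinnerhighlight{#1}\innerhighlight}
  {\endinnerhighlight}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\FGF}{\mathsf{FGF}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\soc}{\leq_{\mathrm{soc}}}
\newcommand{\nsoc}{\nleq_{\mathrm{soc}}}

\begin{document}

\title{Ramsey's theorem for all exponents and omniscient reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $n\geq 1$ and all $k>\ell$, there is a coloring $c:[\omega]^n\to k$ such that each stable coloring $d:[\omega]^{n+1}\to\ell$, of whatever complexity, has an infinite homogeneous set computing no infinite homogeneous set for $c$. The case $n=1$ is due to Dzhafarov, Patey, Solomon, and Westrick. The general case answers two questions of Monin and Patey. The result holds for infinitely many stable colorings at once and for hyperarithmetical reductions, and it comes with the optimal bound: $c$ takes at least $\lceil k/\ell\rceil$ values on every infinite set obtained from the solutions. We go on to determine exactly when one finite product of Ramsey's theorems and stable Ramsey's theorems is strongly omnisciently computably reducible to another.
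\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how much of one instance of Ramsey's theorem can be encoded in the solutions to another. We first fix terminology. A natural number is identified with the set of its predecessors. For $X\subseteq\omega$, we write $[X]^n$ for the set of $n$-element subsets of $X$, also viewed as increasing tuples, and $[X]^\omega$ for the set of infinite subsets of $X$. A \emph{coloring} is a map $c:[\omega]^n\to k$ with $n$ and $k$ positive integers, and $H$ is \emph{homogeneous} for $c$ if $c$ is constant on $[H]^n$. A coloring $d:[\omega]^{n+1}\to k$, where $n\geq1$, is \emph{stable} if
\[
\widetilde d(a)=\lim_z d(a\cup\{z\})
\]
exists for each $a\in[\omega]^n$. We call $\widetilde d$ the \emph{limit} of $d$.

\begin{highlight}{Ramsey's theorem ($\RT^n_k$)}
Each coloring $c:[\omega]^n\to k$ has an infinite homogeneous set.
\end{highlight}

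\begin{highlight}{Stable Ramsey's theorem ($\SRT^{n+1}_k$)}
Each stable coloring $d:[\omega]^{n+1}\to k$ has an infinite homogeneous set.
\end{highlight}

\subsection{Omniscient reductions}

We treat these statements as \emph{problems}, with colorings as \emph{instances} and infinite homogeneous sets as \emph{solutions}. The following notion was named by Monin and Patey \cite{MP}.

\begin{definition}
A problem $\PP$ is \emph{strongly omnisciently computably reducible} to a problem $\QQ$, written $\PP\soc\QQ$, if for each instance $X$ of $\PP$ there is an instance of $\QQ$ all of whose solutions compute solutions to $X$.
\end{definition}

Requiring the instance of $\QQ$ to be computable from $X$ gives \emph{strong computable reducibility}, $\leq_{\mathrm{sc}}$. If in addition $X$ may be consulted when the solution is computed, one gets \emph{computable reducibility}, $\leq_{\mathrm c}$. A failure of $\soc$ is therefore also a failure of $\leq_{\mathrm{sc}}$, and one that no amount of knowledge about $X$ can repair.

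An instance of a product $\PP_0\times\cdots\times\PP_{p-1}$ consists of an instance of each factor, and a solution is the join of solutions to these instances. The \emph{parallelization} of $\PP$ is the product of countably infinitely many copies of $\PP$. The relation $\soc$ is transitive and respects products. Ignoring the last coordinate turns any coloring of $n$-tuples into a stable coloring of $(n+1)$-tuples with the same solutions, so $\RT^n_k\soc\SRT^{n+1}_k$.

\subsection{Singletons and higher exponents}

Let $k>\ell\geq2$. Hirschfeldt and Jockusch \cite{HJ} and Patey \cite{Patey} proved that $\RT^1_k\nsoc\RT^1_\ell$. Dzhafarov, Patey, Solomon, and Westrick \cite{DPSW} improved this to $\RT^1_k\nsoc\SRT^2_\ell$, using a Cohen generic coloring and the tree labeling method. Liu \cite{Liu} showed that $\RT^1_3$ is not reducible in this sense to any finite power of $\RT^1_2$. In the other direction, the cone avoidance theorem of Dzhafarov and Jockusch \cite{DJ} gives $\SRT^2_2\nsoc\RT^1_\ell$.

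For $n\geq2$, Patey \cite{Patey} proved that $\RT^n_k\nleq_{\mathrm c}\RT^n_\ell$, and Cervelle, Gaudelier, and Levy Patey \cite{CGP} proved that $\RT^n_3$ is not computably reducible to finite products of $\RT^n_2$. These results concern instances computable from the given one. Monin and Patey \cite[Questions 3.1 and 3.2]{MP} asked what happens for arbitrary instances: for $n,k\geq2$, is $\RT^n_{k+1}\soc\RT^n_k$, and is $\RT^{n+1}_k\soc\RT^n_k$? Their results left open even whether every $\RT^n_k$ is reducible to $\RT^2_2$.

The closest recent work we know of is that of Goto \cite{Goto}. He considers reductions between the almost homogeneous versions of the problems $\RT^n_k$ in which the map on instances and the map on solutions are both Borel, and shows that they are ordered lexicographically by $(n,k)$. For $n\geq2$, his proof makes the map on instances continuous and then applies Patey's theorem. As he points out, his theorem makes no assertion about arbitrary maps on instances.

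\subsection{Main theorems}

Our first result extends the theorem of \cite{DPSW} to all exponents.

\begin{theorem}\label{thm:main}
For all $n,k\geq1$, there is a coloring $c:[\omega]^n\to k$ with the following property. Let $1\leq m\leq n$ and $\ell\geq1$, and let $d_0,d_1,\ldots:[\omega]^{m+1}\to\ell$ be arbitrary stable colorings. Then there are infinite sets $H_0,H_1,\ldots$, with $H_t$ homogeneous for $d_t$, such that for every infinite set $W$ hyperarithmetical in $\bigoplus_tH_t$,
\[
|c([W]^n)|\geq\lceil k/\ell\rceil\quad\text{if }m=n,
\qquad\text{and}\qquad
|c([W]^n)|=k\quad\text{if }m<n.
\]
\end{theorem}

The bound $\lceil k/\ell\rceil$ is optimal, since one can merge the colors of $c$ into $\ell$ groups of at most that size. Stability cannot be omitted, since $\RT^n_k\soc\RT^{n+1}_2$ for all $k$ (see \cite{BR,HJ}, or Lemma \ref{lem:positive} below). Both questions of Monin and Patey now have negative answers.

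\begin{corollary}\label{cor:main}
Let $n\geq1$ and $k>\ell\geq1$. Then $\RT^n_k\nsoc\SRT^{n+1}_\ell$, and this remains true if $\SRT^{n+1}_\ell$ is replaced by its parallelization. In particular,
\[
\RT^n_k\nleq_{\mathrm{sc}}\SRT^{n+1}_\ell,\qquad
\RT^n_{\ell+1}\nsoc\RT^n_\ell,\qquad
\RT^{n+1}_2\nsoc\RT^n_\ell.
\]
\end{corollary}

\begin{proof}
The first assertion is the case $m=n$ of Theorem \ref{thm:main}, as $\lceil k/\ell\rceil\geq2$. The others follow using $\RT^n_\ell\soc\SRT^{n+1}_\ell$ and $\RT^n_{\ell+1}\soc\RT^{n+1}_2$.
\end{proof}

The proof of Theorem \ref{thm:main} relativizes to any oracle. For each Borel map there is a $Z$ such that the image of every $H$ is hyperarithmetical in $H\oplus Z$. Hence Goto's classification remains valid when only the map on solutions is required to be Borel. On the other hand, our $c$ is far from effective, and for $k>\ell$ it obviously cannot be hyperarithmetical. In particular, we do not recover the $\Delta^0_2$ witness that Liu obtains in his setting.

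Corollary \ref{cor:main} does not say when a stable problem reduces to an unstable one, or what happens to products on the left side. Our second theorem settles both matters.

\begin{definition}
A \emph{Ramsey product} is a nonempty finite product of problems of the forms $\RT^n_k$ and $\SRT^{n+1}_k$, with $n\geq1$ and $k\geq2$. Factors of the second form are called \emph{stable}. Both $\RT^n_k$ and $\SRT^{n+1}_k$ have \emph{level} $n$, and the level of a Ramsey product is the largest level of a factor.

Suppose $\PP$ and $\QQ$ both have level $n$, and that their factors of level $n$ have $k_0,\ldots,k_{p-1}$ and $\ell_0,\ldots,\ell_{q-1}$ colors, respectively. A \emph{packing} is a map $\varphi:p\to q$ such that
\[
\prod_{\varphi(i)=t}k_i\leq\ell_t\qquad\text{for all }t<q,
\]
where an empty product is $1$. It is \emph{loose} if at least one of these inequalities is strict.
\end{definition}

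\begin{theorem}\label{thm:class}
Let $\PP$ and $\QQ$ be Ramsey products of levels $n$ and $m$. If $n<m$ then $\PP\soc\QQ$, and if $n>m$ then $\PP\nsoc\QQ$. If $n=m$, then $\PP\soc\QQ$ if and only if there is a packing and at least one of the following holds:
\begin{enumerate}
\item $\PP$ has no stable factor;
\item $\QQ$ has a stable factor;
\item $n=2$ and there is a loose packing;
\item $n\geq3$.
\end{enumerate}
The same criterion holds if the reduction may produce its solution hyperarithmetically instead of computably.
\end{theorem}

For a single factor on each side, a packing exists when $k_0\leq\ell_0$ and is loose when $k_0<\ell_0$. This gives the following picture, in which exponent $2$ is exceptional.

\begin{corollary}
Under $\soc$, the problems of level at least $2$ form the chain
\begin{multline*}
\RT^2_2<\SRT^3_2<\RT^2_3<\SRT^3_3<\RT^2_4<\cdots\\
<\RT^3_2\equiv\SRT^4_2<\RT^3_3\equiv\SRT^4_3<\cdots<\RT^4_2\equiv\SRT^5_2<\cdots.
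\end{multline*}
\end{corollary}

Section \ref{sec:rich} contains the combinatorial part of the proof of Theorem \ref{thm:main}, and derives the theorem from a diagonalization result, Lemma \ref{lem:key}. That lemma is proved in Section \ref{sec:key}, and Theorem \ref{thm:class} in Section \ref{sec:class}. For sets $A$ and $B$, we write $A<B$ if each element of $A$ is below each element of $B$. Note that for a number $h$, the set $H\cap h$ consists of the elements of $H$ below $h$, and $H\setminus h$ consists of the rest. An infinite set is \emph{cohesive} for a family of sets if, for each set in the family, it is almost contained in that set or in its complement.

\section{Rich colorings and outline of proof}\label{sec:rich}

We will choose $c$ so that, whatever $d$ is, there is a set on which the $c$-color of a tuple is a label attached to its least element, and the $d$-color is a function of that label. While building a homogeneous set for $d$, we can then move freely among all labels having the same $d$-color. This freedom is what we use to diagonalize. Throughout the section, $k\geq1$ is fixed.

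\begin{definition}
A \emph{labeled set} is a pair $(Y,\gamma)$, where $Y\subseteq\omega$ and $\gamma:Y\to k$ takes each value infinitely often. A \emph{labeled subset} of it is a labeled set of the form $(Y',\gamma\upharpoonright Y')$ with $Y'\subseteq Y$. A coloring $d:[\omega]^m\to\ell$ is \emph{canonical on $(Y,\gamma)$ via} $\delta:k\to\ell$ if $d(a)=\delta(\gamma(\min a))$ for all $a\in[Y]^m$ with $\min a$ sufficiently large.
\end{definition}

\begin{lemma}\label{lem:lift}
Suppose $d_0,d_1,\ldots$ are countably many stable colorings, and each $\widetilde d_t$ is canonical on $(Y,\gamma)$ via $\delta_t$. Then there is a labeled subset of $(Y,\gamma)$ on which each $d_t$ is canonical via $\delta_t$.
\end{lemma}

\begin{proof}
Choose $y_0<y_1<\cdots$ in $Y$ with $\gamma(y_s)=s\bmod k$. Take $y_s$ so large that $d_t(a\cup\{z\})=\widetilde d_t(a)$ for all $t\leq s$, all $a\subseteq\{y_0,\ldots,y_{s-1}\}$ in the domain of $\widetilde d_t$, and all $z\geq y_s$. The set $\{y_s:s\in\omega\}$ is as required.
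\end{proof}

\begin{definition}
Let $c:[\omega]^n\to k$. A \emph{pattern} is a finite partial map $p$ from $[\omega]^{n-1}$ to $k$. A number $z$ \emph{realizes} $p$ if for each $a\in\dom p$ we have $a<\{z\}$ and $c(a\cup\{z\})=p(a)$. A set $Z$ is \emph{dense above} $p$ if each pattern extending $p$ is realized by infinitely many elements of $Z$. The coloring $c$ is \emph{rich} if $\omega$ is dense above the empty pattern.
\end{definition}

Rich colorings exist for every $n$: list the patterns with infinite repetition, and assign to each entry a new large number $z$ to realize it. For $n=1$, richness means that every color occurs infinitely often.

The next lemma says that passing to a cohesive set puts no constraint on the limit of a rich coloring. Its proof combines the construction of end-homogeneous sets of Erd\H{o}s and Rado \cite{ER} with a density argument of the kind familiar from the partition theory of the random graph (compare \cite{LSV}).

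\begin{lemma}\label{lem:step}
Let $n\geq1$, let $c:[\omega]^{n+1}\to k$ be rich, let $c':[\omega]^n\to k$ be arbitrary, and let $R_0,R_1,\ldots\subseteq\omega$. There is a strictly increasing $\pi:\omega\to\omega$ whose range is cohesive for the sets $R_s$, such that
\[
c(\pi[a]\cup\{\pi(z)\})=c'(a)\qquad\text{for all }a\in[\omega]^n\text{ and }z>\max a.
\]
\end{lemma}

\begin{proof}
First note that if $Z$ is dense above $p$ and $R$ is any set, then $Z\cap R$ or $Z\setminus R$ is dense above some extension of $p$. Indeed, if $Z\cap R$ is not dense above $p$, then some $q\supseteq p$ is realized by only finitely many of its elements, and then $Z\setminus R$ is dense above $q$.

We define $\pi$ together with patterns $p_0\subseteq p_1\subseteq\cdots$ and sets $Z_0\supseteq Z_1\supseteq\cdots$, with $Z_s$ dense above $p_s$. Let $p_0=\emptyset$ and $Z_0=\omega$. At stage $s$, choose $\pi(s)\in Z_s$ realizing $p_s$ and larger than all earlier values of $\pi$. No set in $\dom p_s$ contains $\pi(s)$. We can therefore extend $p_s$ to a pattern $p'$ by setting
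\[
p'(\pi[a])=c'(a)\qquad\text{for each }a\in[\omega]^n\text{ with }\max a=s.
\]
The set $Z_s$ is dense above $p'$. Choose $p_{s+1}\supseteq p'$ and $Z_{s+1}\in\{Z_s\cap R_s,\,Z_s\setminus R_s\}$ so that $Z_{s+1}$ is dense above $p_{s+1}$.

For every $z>s$, the number $\pi(z)$ belongs to $Z_{s+1}$ and realizes $p_{s+1}$. The first fact gives cohesiveness, and the second gives the required equation.
\end{proof}

\begin{lemma}\label{lem:canon}
Let $c:[\omega]^n\to k$ be rich, and let $d_t:[\omega]^{m_t}\to\ell_t$ be countably many colorings with $1\leq m_t\leq n$. There is a labeled set $(Y,\gamma)$ such that $c(a)=\gamma(\min a)$ for all $a\in[Y]^n$, and each $d_t$ is canonical on $(Y,\gamma)$ via some $\delta_t$. If $m_t<n$, then $\delta_t$ is constant.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose $n=1$. For each $i<k$, choose an infinite $Y_i\subseteq c^{-1}(i)$ cohesive for the color classes of all the $d_t$, and let $\delta_t(i)$ be the eventual value of $d_t$ on $Y_i$. Take $Y=\bigcup_{i<k}Y_i$ and $\gamma=c\upharpoonright Y$.

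Now assume the result for $n$, and let $c:[\omega]^{n+1}\to k$ be rich. Apply Lemma \ref{lem:step} with a rich $c':[\omega]^n\to k$ and the sets
\[
\{z:a<\{z\}\text{ and }d_t(a\cup\{z\})=j\},
\]
for all $t$, all $a\in[\omega]^{m_t-1}$, and all $j<\ell_t$. It suffices to prove the conclusion for the pullbacks of $c$ and the $d_t$ along $\pi$, since we can then take the image of the labeled set under $\pi$. We keep the same names for these pullbacks. Thus $c(a\cup\{z\})=c'(a)$ whenever $z>\max a$, each $d_t$ with $m_t\geq2$ is stable, and each $d_t$ with $m_t=1$ is eventually constant.

Colorings of the last kind are canonical on every labeled set via a constant map. Apply the inductive hypothesis to $c'$ and the limits $\widetilde d_t$ with $m_t\geq2$, and then apply Lemma \ref{lem:lift}. On the resulting labeled set, $c(a\cup\{z\})=c'(a)=\gamma(\min a)$, and each $d_t$ is canonical via some $\delta_t$. If $2\leq m_t<n+1$, then $m_t-1<n$, so $\delta_t$ is constant.
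\end{proof}

In Section \ref{sec:key} we construct, once and for all, an infinite set $G=\{g_0<g_1<\cdots\}$ and nonempty finite intervals $J_{g_0}<J_{g_1}<\cdots$. Say that a labeled set $(Y,\gamma)$ \emph{controls} a coloring $c:[\omega]^n\to k$ if $Y\subseteq G$ and
\[
c(w_1,\ldots,w_n)=\gamma(y_1)
\]
whenever $y_1<\cdots<y_n$ are in $Y$ and $w_i\in J_{y_i}$ for each $i$. For now, all we need to know about $G$ and the intervals is that they make the following lemma true.

\begin{lemma}\label{lem:key}
Suppose $(Y,\gamma)$ controls $c:[\omega]^n\to k$. Let $1\leq T\leq\omega$. For each $t<T$, let $d_t$ be a coloring that is canonical on $(Y,\gamma)$ via $\delta_t$, and let $j_t\in\ran\delta_t$. Then there are infinite sets $H_t$, homogeneous for $d_t$, such that each infinite set $W$ hyperarithmetical in $\bigoplus_{t<T}H_t$ satisfies
\[
c([W]^n)\supseteq\delta_t^{-1}(j_t)\qquad\text{for some }t<T.
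\]
\end{lemma}

It remains to transfer a rich coloring to the intervals.

\begin{lemma}\label{lem:control}
For each $n\geq1$, there is a coloring $c:[\omega]^n\to k$ with the following property. Given countably many stable colorings $d_t:[\omega]^{m_t+1}\to\ell_t$ with $1\leq m_t\leq n$, there is a labeled set that controls $c$ and on which each $d_t$ is canonical via some $\delta_t$. If $m_t<n$, then $\delta_t$ is constant.
\end{lemma}

\begin{proof}
Fix a rich $c^*:[\omega]^n\to k$. If $s_1<\cdots<s_n$ and $w_i\in J_{g_{s_i}}$ for each $i$, let $c(w_1,\ldots,w_n)=c^*(s_1,\ldots,s_n)$. Give all other tuples color $0$.

Given the $d_t$, apply Lemma \ref{lem:canon} to $c^*$ and the colorings $a\mapsto\widetilde d_t(\{g_s:s\in a\})$. The image of the resulting labeled set under $s\mapsto g_s$ controls $c$, and each $\widetilde d_t$ is canonical on it via a map $\delta_t$ that is constant if $m_t<n$. Since control passes to labeled subsets, Lemma \ref{lem:lift} finishes the proof.
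\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c$ from Lemma \ref{lem:control}. Given the $d_t$, that lemma provides a labeled set and maps $\delta_t:k\to\ell$. Choose $j_t$ so that $\delta_t^{-1}(j_t)$ is as large as possible. This set has at least $\lceil k/\ell\rceil$ elements, and it is all of $k$ if $m<n$. Now apply Lemma \ref{lem:key}.
\end{proof}

\section{Proof of Lemma \ref*{lem:key}}\label{sec:key}

We choose $G$ so that an infinite set computed from $H\subseteq G$ must meet the intervals of infinitely many elements of $H$. Moreover, we can tell whether it will meet the interval of the next element before choosing that element. This takes the place of the tree labeling of \cite{DPSW}.

The idea belongs to the canonization theory of Borel maps on $[\omega]^\omega$ (see Pr\"omel and Voigt \cite{PV}). In particular, Lemma \ref{lem:predict} is a variant of Goto's normalization of a Borel map to an online selector \cite[Section 2]{Goto}, and the proof of Lemma \ref{lem:key} elaborates on his argument for singletons \cite[Section 3.3]{Goto}. We prove the form we need in full.

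\subsection{Predicting the output}

Let $\Gamma_0,\Gamma_1,\ldots$ list the operators $X\mapsto\{w:\psi(X,w)\}$, where $\psi$ is a $\Pi^1_1$ formula. Every set hyperarithmetical in $X$ equals $\Gamma_e(X)$ for some $e$. (To relativize, allow a fixed set parameter in $\psi$.)

We use Silver's theorem \cite{Silver}: if $\mathcal A\subseteq[\omega]^\omega$ is analytic or coanalytic, then each infinite set has an infinite subset $I$ such that $[I]^\omega$ is contained in $\mathcal A$ or disjoint from $\mathcal A$. Say that $I$ \emph{accepts} $\mathcal A$ if $[I\setminus N]^\omega\subseteq\mathcal A$ for some $N$, and that $I$ \emph{settles} $\mathcal A$ if it accepts $\mathcal A$ or its complement. Given countably many coanalytic classes, every infinite set has an infinite subset settling all of them. To see this, apply Silver's theorem repeatedly to get a descending sequence of sets, and take an infinite set almost contained in each.

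\begin{lemma}\label{lem:predict}
There are an infinite set $G=\{g_0<g_1<\cdots\}$, nonempty finite intervals $J_{g_0}<J_{g_1}<\cdots$, and families $\mathcal P_e$ of finite sets such that the following hold for all $e$ and all $H\in[G]^\omega$.
\begin{enumerate}
\item If $\Gamma_e(H)$ is infinite, then it meets $J_h$ for infinitely many $h\in H$.
\item If $h\in H$ and $h\geq g_e$, then $\Gamma_e(H)$ meets $J_h$ if and only if $H\cap h\in\mathcal P_e$.
\item Whether $\Gamma_e(H)$ is infinite depends only on $e$ and $H\cap g_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first arrange (1). Let $I$ settle the classes $\{X:w\in\Gamma_e(E\cup X)\}$, for all $e$, $w$, and finite $E$. Let $L_{e,E}$ be the set of $w$ for which $I$ accepts this class. We define $u_0<u_1<\cdots$ in $I$ and numbers $0=b_0<b_1<\cdots$. At stage $s$, first choose $u_s$ so large that
\begin{equation}\label{eq:agree}
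\Gamma_e(E\cup X)\cap b_s=L_{e,E}\cap b_s
\end{equation}
for all $e\leq s$, all $E\subseteq\{u_0,\ldots,u_{s-1}\}$, and all $X\in[I\setminus u_s]^\omega$. Then choose $b_{s+1}$ so large that for all $e\leq s$ and $E\subseteq\{u_0,\ldots,u_s\}$, if $L_{e,E}$ has an element $\geq b_s$, then it has one in $[b_s,b_{s+1})$. Put $J_{u_s}=[b_s,b_{s+1})$ and $U=\{u_s:s\in\omega\}$.

Suppose $H\in[U]^\omega$ and $\Gamma_e(H)$ is infinite, and let $u_r\in H$ with $r\geq e$. Pick $s\geq r$ and $w\in\Gamma_e(H)\cap J_{u_s}$. Let $E=H\cap\{u_0,\ldots,u_s\}$ and $u_{s'}=\max E$, so that $r\leq s'\leq s$. By \eqref{eq:agree} at stage $s+1$, the sets $\Gamma_e(H)$ and $L_{e,E}$ agree below $b_{s+1}$. In particular, $w\in L_{e,E}$. As $w\geq b_{s'}$, the choice of $b_{s'+1}$ ensures that $L_{e,E}$ meets $J_{u_{s'}}$. This interval lies below $b_{s+1}$, so $\Gamma_e(H)$ meets it too. Since $r$ can be arbitrarily large, (1) holds for all $H\in[U]^\omega$.

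Next, for each $e$ and each finite $E$, consider the coanalytic classes
\begin{align*}
\mathcal A_{e,E}&=\{X\in[U]^\omega:\Gamma_e(E\cup X)\cap J_{\min X}\neq\emptyset\},\\
\mathcal B_{e,E}&=\{X\in[U]^\omega:\Gamma_e(E\cup X)\text{ is infinite}\}.
\end{align*}
Let $V\subseteq U$ settle all of them, and let $\mathcal P_e$ consist of those $E$ for which $V$ accepts $\mathcal A_{e,E}$. Choose $g_0<g_1<\cdots$ in $V$ as follows. Take $g_s$ so large that, for all $e\leq s$ and $E\subseteq\{g_0,\ldots,g_{s-1}\}$, each of $\mathcal A_{e,E}$ and $\mathcal B_{e,E}$ either contains $[V\setminus g_s]^\omega$ or is disjoint from it. Then (2) follows by considering $\mathcal A_{e,E}$ with $E=H\cap h$ and $X=H\setminus h$. Similarly, (3) follows by considering $\mathcal B_{e,E}$ with $E=H\cap g_e$ and $X=H\setminus g_e$.
\end{proof}

We fix these $G$, $J_g$, and $\mathcal P_e$ for the rest of the paper. They are the set and intervals referred to in Section \ref{sec:rich}.

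\subsection{Proof of Lemma \ref*{lem:key}}

\begin{proof}
Let $S_t=\delta_t^{-1}(j_t)$. Choose $N_t$ so that $d_t(a)=\delta_t(\gamma(\min a))$ for all tuples $a$ from $Y\setminus N_t$. Fix a computable $\tau:\omega\to T$ taking each value infinitely often. Call a finite or infinite set $\{h_0<h_1<\cdots\}\subseteq Y$ \emph{admissible} if
\[
h_s\geq N_{\tau(s)}\quad\text{and}\quad\gamma(h_s)\in S_{\tau(s)}\qquad\text{for all }s.
\]
Let $\mathcal C$ be the collection of all $C\subseteq k$ that contain none of the sets $S_t$ as a subset. Note that $\emptyset\in\mathcal C$. Every label occurs infinitely often in $Y$. Hence, for any $C\in\mathcal C$, a finite admissible set can be extended to an admissible set by appending one larger element whose label is not in $C$.

\smallskip
\noindent\textbf{Construction.} Start with $E=\emptyset$, and devote infinitely many stages to each pair $(e,C)\in\omega\times\mathcal C$. At such a stage, search for an admissible member of $\mathcal P_e$ having $E$ as an initial segment, and if there is one, replace $E$ by it. Then, whether or not the search succeeded, append one element with label outside $C$, keeping $E$ admissible. Let $H=\{h_0<h_1<\cdots\}$ be the union of the sets $E$, and put $H_t=\{h_s:\tau(s)=t\}$.

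\smallskip
\noindent\textbf{Verification.} Each $H_t$ is an infinite subset of $Y\setminus N_t$ with labels in $S_t$, so it is homogeneous for $d_t$ with color $j_t$. Also, $\bigoplus_tH_t$ is computable from $H$. Thus if $W$ is infinite and hyperarithmetical in this join, then $W=\Gamma_e(H)$ for some $e$. Let $C=c([W]^n)$. We must show that $C\notin\mathcal C$.

Suppose that $C\in\mathcal C$. By Lemma \ref{lem:predict}(1) and (2), infinitely many initial segments of $H$ belong to $\mathcal P_e$. The search therefore succeeds at every stage devoted to $(e,C)$. The element $y_1$ appended at a sufficiently late such stage satisfies $y_1\geq g_e$, $H\cap y_1\in\mathcal P_e$, and $\gamma(y_1)\notin C$. By Lemma \ref{lem:predict}(2), $W$ meets $J_{y_1}$. By Lemma \ref{lem:predict}(1), there are $y_2<\cdots<y_n$ in $H$ above $y_1$ whose intervals also meet $W$. Choose $w_i\in W\cap J_{y_i}$. Since $(Y,\gamma)$ controls $c$, we get $\gamma(y_1)=c(w_1,\ldots,w_n)\in C$, a contradiction.
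\end{proof}

\section{Proof of Theorem \ref*{thm:class}}\label{sec:class}

In this section, $\leq$ and $\equiv$ between problems refer to $\soc$. As in \cite{Liu}, let $\FGF$ be the problem whose instances are functions $f:\omega\to\omega$, and whose solutions are the functions $f'$ with $f'(x)\geq f(x)$ for all $x$. Taking pointwise maxima shows that $\FGF\times\FGF\equiv\FGF$. We will see that stability contributes exactly one factor of $\FGF$, so the issue is when that factor can be absorbed.

\subsection{The reductions}

Several parts of the next lemma are known or folklore. Part (a) for $n=1$ is noted in \cite{Liu}, and part (b) is trivial. Versions of (c) appear in \cite{BR,HJ,MP}, and the extra color in (e) is used similarly in \cite{Goto}.

\begin{lemma}\label{lem:positive}
Let $n,k,k'\geq1$.
\begin{enumerate}
\item[(a)] If $k\geq2$, then $\SRT^{n+1}_k\equiv\RT^n_k\times\FGF$.
\item[(b)] $\RT^n_k\times\RT^n_{k'}\leq\RT^n_{kk'}$ and $\RT^n_k\leq\RT^{n+1}_k$.
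\item[(c)] $\RT^n_{k'}\times\FGF\leq\RT^{n+1}_2$.
\item[(d)] If $k\geq2$, then $\RT^{n+1}_k\times\RT^n_{k'}\leq\RT^{n+1}_k$.
\item[(e)] $\RT^2_k\times\FGF\leq\RT^2_{k+1}$.
\item[(f)] If $n\geq3$ and $k\geq2$, then $\RT^n_k\times\FGF\leq\RT^n_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that an instance $f$ of $\FGF$ is increasing and satisfies $f(x)>x$. Call a pair $x<y$ \emph{close} if $y<f(x)$. An infinite set $\{h_0<h_1<\cdots\}$ without close pairs computes a solution to $f$, because $h_{s+1}\geq f(h_s)\geq f(s)$.

(a) Given a stable $d$, choose $f$ so that $d(a\cup\{z\})=\widetilde d(a)$ whenever $z\geq f(\max a)$. A solution to $f$ lets us thin a solution to $\widetilde d$ to a set without close pairs, which is then homogeneous for $d$. Conversely, let $c$ and $f$ be given. For $z>\max a$, let $d(a\cup\{z\})$ be $c(a)+1\bmod k$ if $\max a$ and $z$ are close, and $c(a)$ otherwise. Then $d$ is stable with limit $c$. An infinite homogeneous set for $d$ is homogeneous for $c$ with the same color, and so has no close pairs once its first $n-1$ elements are removed.

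(b) Use the product coloring for the first reduction, and ignore the last coordinate for the second.

(c) Given $c':[\omega]^n\to k'$ and a tuple $x_0<\cdots<x_n$, write $u=c'(x_0,\ldots,x_{n-1})$ and $v=c'(x_1,\ldots,x_n)$. Suppose $u\geq v$ for all tuples from an infinite set $H$. Sliding a window along $a\cup b$ shows that $c'(a)\geq c'(b)$ whenever $a,b\in[H]^n$ and $a<b$. Taking $a$ with $c'(a)$ least, we see that a tail of $H$ is homogeneous for $c'$. By symmetry, the same holds if $u\leq v$ for all tuples from $H$.

Now color the tuple $1$ if $u=v$ and the pair $x_0,x_1$ is not close, and $0$ otherwise. Every infinite set has an infinite subset all of whose tuples get color $1$, so every solution has color $1$. It therefore has no close pairs, and a tail of it is homogeneous for $c'$.

(d) Given $c:[\omega]^{n+1}\to k$ and $c'$, define $u$ and $v$ as in (c). Let $d$ agree with $c$ if $u=v$, be $0$ if $u>v$, and be $1$ if $u<v$. On a solution to $d$, either $u\geq v$ always or $u\leq v$ always. So a tail of the solution is homogeneous for $c'$, and on this tail $d=c$.

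(e) Recolor the close pairs with the new color $k$. No infinite set is homogeneous with this color.

(f) Let $d(x_1,\ldots,x_n)=c(x_1,\ldots,x_n)$ if $x_1,x_2$ is not close. If $x_1,x_2$ is close, let $d(x_1,\ldots,x_n)$ be $0$ if $x_2,x_3$ is close and $1$ otherwise. Let $H=\{h_0<h_1<\cdots\}$ be a solution to $d$. It cannot contain $x_1<x_2<x_3$ with both $x_1,x_2$ and $x_2,x_3$ close, since replacing $x_3$ by a large element of $H$ would then give tuples of both colors $0$ and $1$. Hence $h_{s+2}\geq f(h_s)$ for all $s$. So $\{h_{2s}:s\in\omega\}$ has no close pairs, and on this set $d=c$.
\end{proof}

\subsection{Blocks}

We now show that the extra color in part (e) is needed. The idea is to replace the points of a labeled set by long finite blocks, all homogeneous for $d$ with one color. If this color also occurs between blocks, then a union of blocks is homogeneous, and such a union does not yield a fast-growing function.

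\begin{lemma}\label{lem:blocks}
For all $k,\ell\geq1$, there are $c:[\omega]^2\to k$ and $f:\omega\to\omega$ such that for each $d:[\omega]^2\to\ell$ there is a map $\delta:k\to\ell$ with the following properties.
\begin{enumerate}
\item The coloring $d$ is canonical via $\delta$ on some labeled set that controls $c$.
\item If $\delta$ is onto, then $d$ has an infinite homogeneous set $H$ such that no function $f'\geq f$ is hyperarithmetical in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The blocks.} We split $G$ into consecutive nonempty finite blocks $B_0<B_1<\cdots$. Suppose the blocks before $B_x$ are defined. Let $A_x$ be their union, and let $G_x=G\setminus A_x$. Note that $G\cap g_x\subseteq A_x$.

Call a finite set $F\subseteq G_x$ \emph{$x$-long} if $|F|\geq2$ and the following holds: for all $e\leq x$ and $E\subseteq A_x$ such that $\Gamma_e(E\cup G_x)$ is infinite, there are at least two $h\in F$ with $E\cup(F\cap h)\in\mathcal P_e$. Every $X\in[G_x]^\omega$ has an $x$-long initial segment. Indeed, for each of the finitely many relevant pairs $(e,E)$, the set $\Gamma_e(E\cup X)$ is infinite by Lemma \ref{lem:predict}(3). Parts (1) and (2) of that lemma then give infinitely many $h\in X$ with $E\cup(X\cap h)\in\mathcal P_e$.

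Call $F$ \emph{$x$-large} if every map $F\to\ell$ is constant on some $x$-long subset of $F$. Every $X\in[G_x]^\omega$ has an $x$-large initial segment. Otherwise, K\"onig's lemma would give a map $X\to\ell$ that is constant on no $x$-long set, although one of its color classes is infinite.

Choose $B_x$ to be a finite initial segment of $G_x$ so long that for each $d:[A_x\cup B_x]^2\to\ell$, there is an $x$-large $F\subseteq B_x$ such that
\begin{equation}\label{eq:block}
F\text{ is homogeneous for }d\text{, and }d(u,\cdot)\text{ is constant on }F\text{ for each }u\in A_x.
\end{equation}
If no initial segment worked, K\"onig's lemma would give a coloring of $[G]^2$ for which no $x$-large set satisfies \eqref{eq:block}. But by Ramsey's theorem and the pigeonhole principle, some infinite subset of $G_x$ satisfies \eqref{eq:block}, and it has an $x$-large initial segment. So $B_x$ exists.

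\smallskip
\noindent\textbf{The instance.} Let $K_x=\bigcup_{g\in B_x}J_g$, and fix a rich $c^*:[\omega]^2\to k$. Set $c(w,w')=c^*(x,y)$ if $w\in K_x$, $w'\in K_y$, and $x<y$. Give all other pairs color $0$. Choose $f$ so that $f(w)>w$ for all $w$, and $f(w)>\max K_x$ for all $w\in K_x$.

\smallskip
\noindent\textbf{Proof of (1).} Given $d$, choose for each $x$ an $x$-large $F_x\subseteq B_x$ satisfying \eqref{eq:block}, and let $j_x$ be its color. Apply Lemma \ref{lem:step} to $c^*$, the coloring $c'(s)=s\bmod k$, and the sets
\[
\{y:j_y=j\}\qquad\text{and}\qquad\{y:u\in A_y\text{ and }d(u,\min F_y)=j\},
\]
for $j<\ell$ and $u\in G$. We obtain a labeled set $(Z,\gamma_0)$ with $c^*(x,y)=\gamma_0(x)$ for all $x<y$ in $Z$. By cohesiveness, $j_y$ has an eventual value $j^*$ as $y$ increases in $Z$, and $D(u)=\lim_{y\in Z}d(u,\min F_y)$ exists for each $u\in G$.

For $x\in Z$, use largeness to find an $x$-long $F'_x\subseteq F_x$ on which $D$ is constant, say with value $D_x$. For each $i<k$, choose $\delta(i)$ so that $D_x=\delta(i)$ for infinitely many $x\in Z$ with label $i$. Choosing elements one at a time as in Lemma \ref{lem:lift}, pass to a labeled subset $Z'$ of $Z$ such that for all $x<y$ in $Z'$,
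\[
j_x=j^*,\qquad D_x=\delta(\gamma_0(x)),\qquad d(u,\min F_y)=D(u)\text{ for all }u\in F'_x.
\]
By \eqref{eq:block}, it follows that
\begin{equation}\label{eq:cross}
d(u,v)=\delta(\gamma_0(x))\qquad\text{whenever }x<y\text{ are in }Z',\ u\in F'_x,\ v\in F'_y.
\end{equation}
Let $Y=\{\min F'_x:x\in Z'\}$ and $\gamma(\min F'_x)=\gamma_0(x)$. Then $(Y,\gamma)$ controls $c$, and by \eqref{eq:cross}, $d$ is canonical on it via $\delta$.

\smallskip
\noindent\textbf{Proof of (2).} Suppose $\delta$ is onto, and choose $i$ with $\delta(i)=j^*$. Let $H$ be the union of the sets $F'_x$ with $x\in Z'$ and $\gamma_0(x)=i$. Each of these sets is homogeneous for $d$ with color $j^*$, so by \eqref{eq:cross}, $H$ is too.

Suppose some $f'\geq f$ is hyperarithmetical in $H$. Then the infinite set $W=\{0,f'(0),f'(f'(0)),\ldots\}$ equals $\Gamma_e(H)$ for some $e$. By the choice of $f$, it has at most one element in each $K_x$. Take $x\geq e$ in $Z'$ with label $i$, and let $E=H\cap A_x$. The sets $H$ and $E\cup G_x$ agree below $g_e$, so $\Gamma_e(E\cup G_x)$ is infinite by Lemma \ref{lem:predict}(3). As $F'_x$ is $x$-long, there are two $h\in F'_x$ with $H\cap h=E\cup(F'_x\cap h)\in\mathcal P_e$. Both are at least $g_e$, so by Lemma \ref{lem:predict}(2), $W$ meets both of their intervals. These are disjoint subsets of $K_x$, a contradiction.
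\end{proof}

\subsection{Proof of Theorem \ref*{thm:class}}

\begin{proof}
Let $k_0,\ldots,k_{p-1}$ and $\ell_0,\ldots,\ell_{q-1}$ be the numbers of colors of the factors of top level in $\PP$ and $\QQ$. Put
\[
\PP_0=\prod_{i<p}\RT^n_{k_i},\qquad\QQ_0=\prod_{t<q}\RT^m_{\ell_t},\qquad k=\prod_{i<p}k_i,\qquad\ell=\prod_{t<q}\ell_t.
\]
By Lemma \ref{lem:positive}(a), (b), and (d), we have $\PP\equiv\PP_0\times\FGF$ if $\PP$ has a stable factor, and $\PP\equiv\PP_0$ otherwise. The same goes for $\QQ$ and $\QQ_0$. Letters in parentheses below refer to the parts of that lemma.

\smallskip
\noindent\textbf{Different levels.} If $n<m$, then $\PP\leq\RT^n_k\times\FGF\leq\RT^{n+1}_2\leq\QQ$ by (b) and (c). If $n>m$, then $\RT^m_{\ell+1}\leq\PP$ and $\QQ\leq\SRT^{m+1}_\ell$, so $\PP\nleq\QQ$ by Theorem \ref{thm:main}. From now on, assume $n=m$.

\smallskip
\noindent\textbf{Sufficiency.} A packing gives $\PP_0\leq\QQ_0$ by (b), which yields $\PP\leq\QQ$ under condition (1) or (2). Under condition (3), some factor of $\QQ_0$ has a color to spare, and (e) gives $\PP_0\times\FGF\leq\QQ_0$. Under condition (4), the same reduction follows from (f).

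\smallskip
\noindent\textbf{Necessity.} Identify $k$ with the set of tuples $v=\langle v_i:i<p\rangle$ with $v_i<k_i$. A coloring $c:[\omega]^n\to k$ then amounts to an instance $\langle c_i:i<p\rangle$ of $\PP_0$. Identify $\ell$ with a set of tuples in the same way.

\smallskip
\noindent\emph{Claim.} Suppose $(Y,\gamma)$ controls $c$, and for each $t<q$ the coloring $d_t$ is canonical on $(Y,\gamma)$ via $\delta_t:k\to\ell_t$. Suppose also that for every choice of solutions $H_t$ to the $d_t$, each $c_i$ has a solution hyperarithmetical in $\bigoplus_{t<q}H_t$. Then there is a packing, and the map $v\mapsto\langle\delta_t(v):t<q\rangle$ is injective.

\smallskip
To prove the claim, fix $i<p$. Suppose that for every $t$ there is a $j_t$ such that the $i$th coordinate is not constant on $\delta_t^{-1}(j_t)$. Then Lemma \ref{lem:key} gives solutions $H_t$ such that no infinite set hyperarithmetical in their join is homogeneous for $c_i$, contrary to assumption. So there is an index $\varphi(i)<q$ such that $\delta_{\varphi(i)}(v)$ determines $v_i$. Injectivity follows. Moreover, $\delta_t(v)$ determines all $v_i$ with $\varphi(i)=t$, so
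\[
\prod_{\varphi(i)=t}k_i\leq|\ran\delta_t|\leq\ell_t.
\]
Thus $\varphi$ is a packing, and the claim is proved.

Now assume $\PP\leq\QQ$. Then $\PP_0\leq\prod_{t<q}\SRT^{n+1}_{\ell_t}$ by (a). Apply this reduction to the coloring $c$ of Lemma \ref{lem:control}. That lemma and the claim show that a packing exists. It remains to rule out the possibility that conditions (1)--(4) all fail. In that event, $n\leq2$ and $\PP_0\times\FGF\leq\QQ_0$.

Suppose $n=2$, so that no packing is loose. Since a packing exists, we have $k=\ell$. Apply the reduction to the instance $(c,f)$ of Lemma \ref{lem:blocks}. This gives colorings $d_t:[\omega]^2\to\ell_t$, which we combine into one coloring $d:[\omega]^2\to\ell$. Let $\delta:k\to\ell$ be the map that the lemma provides for $d$. By part (1) of the lemma, the claim applies to the coordinates of $\delta$. So $\delta$ is injective, and hence onto. By part (2), there is an infinite set $H$, homogeneous for all the $d_t$ at once, such that no solution to $f$ is hyperarithmetical in $H$. Taking $H$ as the solution to every $d_t$ contradicts the reduction.

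Finally, suppose $n=1$. Then $\FGF\leq\RT^1_\ell$, so by (a) and (d),
\[
\SRT^3_2\equiv\RT^2_2\times\FGF\leq\RT^2_2\times\RT^1_\ell\leq\RT^2_2.
\]
This contradicts the case $n=2$ just proved.

Every reduction constructed above computes its solutions, whereas the arguments against reductions assumed only that solutions are obtained hyperarithmetically. The hyperarithmetical variant of $\soc$ is also transitive and respects products, so the same criterion holds for it.
\end{proof}

\end{document}
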